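\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\arf}{\mathrm{Arf}}
\newcommand{\rarf}{\overline{\mathrm{Arf}}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\head}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\stmt}[2]{\medskip{\bf #1} {\em #2}\medskip}

\begin{document}
\title{\large CLASSIFICATION OF LINKS IN 3-MANIFOLDS\\
UP TO SELF PASS-MOVE AND SELF $\#$-MOVE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{quote}
\begin{center}{\sc Abstract}\end{center}
T. Shibuya and A. Yasuhara classified links in the 3-sphere up to self
pass-moves and up to self $\#$-moves by link-homotopy and Arf invariants.
We extend both classifications to every compact oriented 3-manifold.
The Arf invariants are replaced by one element of a finite-dimensional
$\Z_2$-vector space, which is read off from a link-homotopy.
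In $\Z_2$-homology spheres and in closed hyperbolic manifolds, among others,
this element depends only on the two links, and we find the exact number of
classes in each link-homotopy class. Examples show that in other manifolds
it can depend on the link-homotopy.
\end{quote}}

\head{1. Introduction}

Manifolds are smooth, and $M$ denotes a compact connected oriented
3-manifold, possibly with boundary. Links are ordered and oriented and lie in
the interior of $M$. Homology and cohomology have $\Z_2$ coefficients unless
we say otherwise.

Suppose that two parallel strands cross over two other parallel strands in a
ball, and change all four crossings. This is a {\em pass-move} \cite{Kau} if
the strands of each pair have opposite orientations, and a {\em $\#$-move}
\cite{Mur} if the strands of each pair have the same orientation. The prefix
{\em self} means that a move involves only one component. Together with
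isotopy, self pass-moves generate {\em self pass-equivalence} and self
$\#$-moves generate {\em self $\#$-equivalence}. A {\em link-homotopy}
\cite{Mil} is a finite sequence of isotopies and self crossing changes.

A link in a homology sphere is {\em proper} if each component has even linking
number with the union of the others. A proper link has an Arf invariant
$\arf$, and subtracting those of its components gives the reduced Arf
invariant $\rarf$. Shibuya and Yasuhara \cite{S-Y} proved that two links in
$S^3$ are self pass-equivalent (resp. self $\#$-equivalent) exactly when they
are link-homotopic and corresponding proper sublinks have the same $\arf$
(resp. $\rarf$). Link-homotopy in $S^3$ was classified by Habegger and Lin
\cite{H-L}, and the related band-pass and band-$\#$ classifications in $S^3$
are due to Meilhan and Yasuhara \cite{M-Y}. In this paper we remove the
restriction on the ambient manifold from the theorem of \cite{S-Y}.

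Fix a trivialization of the tangent bundle of $M$. A framed knot then gives a
loop in $SO(3)$. We call the framing {\em even} if this loop is essential, as
it is for a $0$-framed unknot in a ball, and {\em odd} otherwise. For a link
$l=k_1\cup\cdots\cup k_n$ put $H(l)=H_1(M-l)$. Let $\mu_i\in H(l)$ be the
meridian of $k_i$, and let $\lambda_i\in H(l)$ be its {\em even longitude},
the parallel given by an even framing. With formal symbols $e_1,\dots,e_n$, set
\[
A(l)=\Bigl(\bigoplus_{i=1}^n H(l)e_i\Bigr)\Big/
\bigl\langle\,\lambda_ie_i,\ \mu_je_i+\mu_ie_j\ \ (1\le i,j\le n)\,\bigr\rangle .
\tag{1.1}
\]
Let $A_0(l)$ be the subspace spanned by $\mu_1e_1,\dots,\mu_ne_n$.

Smoothing a self crossing of $k_i$ splits $k_i$ into two knots, the
{\em lobes}. The even longitude of a lobe, moved off the ball that contains the
crossing, represents a {\em lobe class} $x\in H(l)$. We shall see that
$xe_i\in A(l)$ is the same for both lobes, and that a link-homotopy $h$ from
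$l$ to $l'$ induces isomorphisms $h_*:H(l)\to H(l')$ and $h_*:A(l)\to A(l')$.
Carry the elements $xe_i$ of all crossing changes of $h$ back to $A(l)$ by such
isomorphisms, and call their sum $\theta(h)\in A(l)$. If $h$ is followed by
$h'$, then
\[
\theta(hh')=\theta(h)+h_*^{-1}\theta(h').\tag{1.2}
\]
So the maps $v\mapsto\theta(h)+h_*^{-1}v$, where $h$ runs over the
link-homotopies from $l$ to itself, form a group $G(l)$ of affine
transformations of $A(l)$.

\stmt{Theorem 1.1.}{Let $l$ and $l'$ be links in a compact connected oriented
$3$-manifold $M$.
\begin{enumerate}
\item[{\rm (i)}] $l$ and $l'$ are self pass-equivalent if and only if
$\theta(h)=0$ for some link-homotopy $h$ from $l$ to $l'$.
\item[{\rm (ii)}] $l$ and $l'$ are self $\#$-equivalent if and only if
$\theta(h)\in A_0(l)$ for some link-homotopy $h$ from $l$ to $l'$.
\item[{\rm (iii)}] Every element of $A(l)$ is $\theta(h)$ for some $h$ starting
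at $l$. The self pass-equivalence {\rm (}resp. self $\#$-equivalence{\rm )}
classes in the link-homotopy class of $l$ correspond bijectively, by $\theta$,
to the orbits of $G(l)$ on $A(l)$ {\rm (}resp. on $A(l)/A_0(l)${\rm )}.
\end{enumerate}}

The next theorem shows that $G(l)$ is trivial in two large families. Put
$b=\dim H_1(M)$, and let $d$ be the dimension of the span of the meridians in
$H(l)$. Let $\Gamma$ be the graph whose vertices are the components of $l$ that
vanish in $H_1(M)$, two of them being adjacent if their mod 2 linking number is
$1$. Let $l^*$ be the union of the other components. Let $c$ be the number of
connected components of $\Gamma$ all of whose vertices vanish in $H_1(M-l^*)$.

\stmt{Theorem 1.2.}{Let $l$ be an $n$-component link in $M$, and assume {\rm (a)}
or {\rm (b)}.
\begin{enumerate}
\item[{\rm (a)}] Every map of a torus into $M$ is null-homologous over $\Z$,
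and each component of $l$ has even intersection number with every closed
surface in $M$, orientable or not.
\item[{\rm (b)}] The interior of $M$ has a complete hyperbolic metric, and no
component of $l$ represents a parabolic element.
\end{enumerate}
Then $\theta(h)$ is the same for all link-homotopies $h$ from $l$ to a given
link $l'$. It is a complete invariant of $l'$ up to self pass-equivalence, and
its class modulo $A_0(l)$ is a complete invariant up to self $\#$-equivalence.
The link-homotopy class of $l$ contains exactly
\[
2^{\,n(b-1)+\binom{d+1}{2}+c}\qquad\mbox{and}\qquad
2^{\,n(b-1)+\binom{d}{2}+c}
\]
self pass-equivalence classes and self $\#$-equivalence classes respectively.}

Condition (a) holds for every link if $H_2(M)=0$, for instance in
$\Z_2$-homology spheres, handlebodies and knot exteriors in $S^3$.
Condition (b) holds for every link in a closed hyperbolic manifold. In such a
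manifold, the homotopy class of a knot that is nonzero in $H_1(M)$ contains
$2^{b-1}$ pass-equivalence classes, and tying in a local trefoil does not change
the class. So the answer can be quite different from that in $S^3$.

In homology spheres the Arf invariants do suffice. The next statement contains
the theorem of \cite{S-Y}, and replaces its list of up to $2^n-1$ invariants by
an irredundant one. We write $l_S=\bigcup_{i\in S}k_i$.

\stmt{Corollary 1.3.}{Let $l$ and $l'$ be link-homotopic $n$-component links in
an integral homology sphere. Let $\mathcal S$ consist of the pairs $\{i,j\}$
with $\lk(k_i,k_j)$ even, together with the vertex sets of a family of
chordless cycles that is a basis of $H_1(\Gamma)$.
\begin{enumerate}
\item[{\rm (i)}] $l$ and $l'$ are self pass-equivalent if and only if
$\arf(k_i)=\arf(k'_i)$ for all $i$ and $\arf(l_S)=\arf(l'_S)$ for all
$S\in\mathcal S$.
\item[{\rm (ii)}] $l$ and $l'$ are self $\#$-equivalent if and only if
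$\rarf(l_S)=\rarf(l'_S)$ for all $S\in\mathcal S$.
\end{enumerate}
The $\binom n2+c$ invariants in {\rm (i)} take all values independently on the
link-homotopy class of $l$.}

For the trivial link we can count the classes in every manifold. For
$x=(x_1,\dots,x_n)\in H_1(M)^n$, let $r(x)$ be the rank of the matrix of mod 2
intersection numbers of the $x_i$ with the embedded 2-spheres in $M$.

\stmt{Corollary 1.4.}{In any $M$, the links that are link-homotopic to the
$n$-component trivial link form exactly $\sum_x2^{\binom{n-r(x)+1}{2}}$ self
pass-equivalence classes and $\sum_x2^{\binom{n-r(x)}{2}}$ self
$\#$-equivalence classes, where $x$ runs over $H_1(M)^n$.}

Neither half of condition (a) can be dropped; see Example 4.1. We do not compute
$G(l)$ for an arbitrary pair $(M,l)$, and, as in \cite{S-Y}, link-homotopy
itself is taken as given.

Homology classes of lobes were used by Kirk and Livingston \cite{K-L} to define
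type one invariants of knots in 3-manifolds. The indeterminacy that
self-homotopies cause in invariants of this kind is studied in \cite{Kal},
\cite{K-L} and \cite{Sch1}. Schneiderman \cite{Sch2} generalized the Arf
invariant to classify many links in 3-manifolds up to a different relation,
stable concordance. Our proof of Theorem 1.1 builds on Kauffman's method of
passing the bands of a surface \cite{Kau}. That of Theorem 1.2 uses the spin
structure of a characteristic submanifold \cite{F-K}, \cite{K-T}. The use of
chordless cycles comes from \cite{S-Y}.

\head{2. Preliminaries}

We use the following facts about knots in $S^3$. Two knots are pass-equivalent
if and only if their Arf invariants agree, and a crossing change alters the Arf
invariant by the linking number of the lobes \cite{Kau}. A $\#$-move changes the
Arf invariant \cite{Mur}. A pass-move can be realized by $\#$-moves on the same
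strands \cite{M-N}.

On an oriented surface $F\subset M$, the parity of the surface framing of a
simple closed curve defines a quadratic form $q$ on $H_1(F)$, that is,
$q(x+y)=q(x)+q(y)+x\cdot y$. More generally, a spin structure on a surface
amounts to such a form \cite{Joh}. The Arf invariant of this form is zero on the
boundary of a compact spin 3-manifold \cite{K-T}.

Let $l$ and $l'$ be $n$-component links, and let $C_j$ be 2-chains with
$\partial C_j=k_j+k'_j$. For closed curves $\gamma$ missing $l\cup l'$, the
formula
\[
[\gamma]\longmapsto[\gamma]+\sum_j(\gamma\cdot C_j)\mu_j \tag{2.1}
\]
defines an isomorphism $H(l)\to H(l')$. Indeed, if $\gamma$ bounds a chain $Z$
in $M-l$, then it represents $\sum_j(Z\cdot k'_j)\mu_j$ in $H(l')$, and
$Z\cdot k'_j=\gamma\cdot C_j$. The inverse is given by the same formula. Adding
boundaries to the $C_j$ has no effect. For a link-homotopy $h$ we define $h_*$ by
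taking $C_j$ to be the chain swept out by $k_j$. For an isotopy this is the usual
isomorphism, and for a move in a ball it is the identity on curves outside the
ball.

Note that the four meridians on the boundary of a ball around a self crossing of
$k_i$ all represent $\mu_i$. Hence a lobe class does not depend on how the
longitude is moved off the ball.

\stmt{Lemma 2.1.}{The isomorphism $h_*$ preserves every $\mu_j$ and $\lambda_j$.
The two lobe classes of a self crossing of $k_i$ add up to $\lambda_i$. A self
pass-move has $\theta=0$, and a self $\#$-move on $k_i$ has $\theta=\mu_ie_i$.}

{\bf Proof.} Consider a move on $k_i$ in a ball $B$. The classes $\mu_j$, and
$\lambda_j$ for $j\ne i$, are represented outside $B$, so they are preserved. Each
remaining assertion follows from an identity in $H_1(N-k_i)$, where the
handlebody $N$ is a regular neighborhood of $k_i\cup B$. The kernel of
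$H_1(N-k_i)\to H_1(N)$ is generated by $\mu_i$. By twisting handles we can embed
$N$ in $S^3$ so that parities of framings are preserved. It therefore suffices to
check each identity in $H_1(N)$, and to compare linking numbers with $k_i$ in
$S^3$.

The assertions about $\lambda_i$ are clear in $H_1(N)$. In $S^3$ the even
longitude of $k_i$ has even linking number with $k_i$, and both lobe classes equal
$\lk(k',k'')\mu_i$, where $k',k''$ are the lobes. This proves them.

For a pass-move or $\#$-move, use the lobes that miss a base point of $k_i$
outside $B$. Let $P_r$ be the path in $k_i$ from the base point to the $r$th
strand. Modulo $B$, the four lobes are $P_r+P_s$ with $r\in\{1,2\}$ and
$s\in\{3,4\}$, so their sum vanishes in $H_1(N)$. In $S^3$ the sum is $\mu_i$ times
the change of the Arf invariant. $\Box$

\medskip
Thus $h_*$ acts on $A(l)$ and $\theta(h)$ is well defined.

A {\em marking} of a link $l'$ is an isomorphism $H(l)\to H(l')$. Two marked links
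are {\em equivalent} if they are related by isotopies and self pass-moves whose
induced isomorphism carries one marking to the other.

A {\em surface on $k_i$} is a compact connected oriented surface $F$ in the
interior of $M$, with connected boundary, such that $F\cap l$ is an arc in
$\partial F\cap k_i$. Replacing this arc by the rest of $\partial F$ gives a link
$l*F$. We mark it by (2.1), with $C_i=F$ and $C_j=0$ for $j\neq i$. After an
isotopy, $F$ consists of a fixed small disk $D$ on $k_i$ and $2g$ bands, whose
cores form a standard system $a_1,b_1,\dots,a_g,b_g$ based in $D$. Let
$\rho:\pi_1(F)\to\pi_1(M-l)$ be induced by inclusion. The values of $\rho$ and $q$
on the cores can be prescribed arbitrarily.

\stmt{Lemma 2.2.}{The equivalence class of the marked link $l*F$ depends only on
the values of $\rho$ and $q$ on the cores. A pair $a_s,b_s$ with $\rho(a_s)=1$ and
$q(a_s)=0$ may be deleted without changing the class.}

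{\bf Proof.} If two surfaces have the same $\rho$, the cores of their bands are
homotopic in $M-l$, relative to their ends and away from $D$. A generic homotopy
consists of isotopies and crossing changes between cores. Passing a band through a
band is a self pass-move on $l*F$. Corresponding bands now differ by full twists,
and the number of twists is even since the forms $q$ agree. Two full twists are
removed by passing the band through itself at a curl. During these moves the
boundary sweeps out a chain homologous to the sum of the two surfaces, so the
markings correspond.

If $\rho(a_s)=1$ and $q(a_s)=0$, we may therefore take the band of $a_s$ to be
small, unknotted and untwisted. Compressing $F$ along $a_s$ deletes the pair and
leaves $\partial F$ unchanged. $\Box$

\medskip
Take an annulus attached to $k_i$ along a boundary arc and otherwise missing $l$,
and plumb a Hopf band to it in a small ball. We call the result a {\em clasp
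surface of type $(x,t)$}, where $x\in H(l)$ is the class of the core of the annulus
and $t\in\Z_2$ is the parity of its framing.

\stmt{Lemma 2.3.}{For a clasp surface $F$ on $k_i$, the class of the marked link
$l*F$ depends only on the type of $F$. Type $(0,0)$ gives the class of $l$. Two
disjoint clasp surfaces on $k_i$ have the same effect as one whose type is the sum
of their types.}

{\bf Proof.} Let $w(\gamma,t)$ be the class given by a genus one surface with
$\rho(a_1)=1$, $q(a_1)=1$, $\rho(b_1)=\gamma$ and $q(b_1)=t$. A clasp surface of type
$(x,t)$ gives $w(\gamma,t)$ for some $\gamma$ representing $x$.

Now let $F$ have genus two, with $\rho(a_1)=\rho(a_2)=1$ and $q(a_1)=1$. If
$q(a_2)=0$, Lemma 2.2 shows that $F$ gives $w(\rho(b_1),\arf\,q)$. Regard $F$
abstractly as the boundary, minus a disk, of a handlebody in which $a_1$ and $a_2$
compress. Then $\rho$ factors through the fundamental group of the handlebody. A
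handle slide gives a new standard system on the same surface with
\[
\rho(a'_1)=\rho(a'_2)=1,\qquad \rho(b'_1)=\rho(b_1)\rho(b_2),\qquad
\rho(b'_2)=\rho(b_2),
\]
and with $a'_1=a_1$ and $a'_2=a_1+a_2$ in $H_1(F)$. In particular $q(a'_1)=1$ and
$q(a'_2)=q(a_2)+1$.

Start with $q(a_2)=0$, $\rho(b_1)=\gamma$, $\rho(b_2)=\delta$, and slide twice. This
gives $w(\gamma,t)=w(\gamma\delta^2,t)$ for all $\gamma,\delta,t$. Squares generate
the kernel of $\pi_1(M-l)\to H(l)$, so the first assertion follows.

Two disjoint clasp surfaces, giving $w(\gamma,t)$ and $w(\gamma',t')$, combine to a
genus two surface with $q(a_2)=1$ and $\arf\,q=t+t'$. One slide shows that it gives
$w(\gamma\gamma',t+t')$. Finally $w(1,0)$ is the class of $l$, by Lemma 2.2 with the
roles of $a_1$ and $b_1$ exchanged. $\Box$

\stmt{Lemma 2.4.}{If $F$ is a clasp surface of type $(x,t)$ on $k_i$, then the
marked link $l*F$ is obtained from $l$ by isotopies and one self crossing change on
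$k_i$, with a lobe of class $x+t\mu_i$. Every self crossing change, with either of
its lobes, arises in this way.}

{\bf Proof.} Changing one crossing of the Hopf band untwists it, and then $F$
compresses to a disk. This gives a link-homotopy between $l*F$ and $l$ that sweeps
out a chain homologous to $F$. Smoothing the crossing instead cuts the Hopf band and
leaves the annulus. The boundary component of the annulus that misses the attaching
arc is a lobe. Its parallel in the framing of the annulus represents $x$, so its
even longitude represents $x+t\mu_i$.

Conversely, a self crossing change pushes one strand across a small disk $D_1$ that
is pierced once by the other strand. Let $\alpha$ be the arc of $k_i$ that runs
along the chosen lobe and contains both strands. Attach a narrow strip $D_0$ to
$k_i$ along $\alpha$, and push $\alpha$ across $D_0$, dragging $D_1$ with it. Then
$D_0\cup D_1$ is an immersed disk with a single clasp, it meets $l$ only in
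$\alpha$, and the new link is obtained by replacing $\alpha$ with the rest of its
boundary. That boundary is a twisted Whitehead double of a parallel of the lobe.
Resolving the clasp gives the usual genus one surface of the double, an annulus
plumbed with a Hopf band. This is the required $F$. $\Box$

\medskip
The last two lemmas of this section describe the dual space of $A(l)$.

\stmt{Lemma 2.5.}{The elements $\mu_i,\lambda_i\in H(l)$ have the following property
for every $T\subset\{1,\dots,n\}$.
\[
\mbox{If }\ \sum_{i\in T}\lambda_i=\sum_{j=1}^nc_j\mu_j,\ \mbox{ then }\
\sum_{j\in T}c_j=0.\tag{2.2}
\]}

{\bf Proof.} The sublink $l_T$ bounds a 2-chain in the interior of $M$. Intersection
with this chain is a class $p\in H^1(M-l_T)$ that vanishes on $\partial M$ and is $1$
on the meridians of $l_T$. Change the spin structure of the exterior of $l_T$ by $p$.
The Arf invariant of $\partial M$ is still zero. That of the torus around $k_i$
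becomes $p(\mu_i)p(\lambda_i)=p(\lambda_i)$. The total is zero, so
$\sum_{j\in T}c_j=\sum_{i\in T}p(\lambda_i)=0$. $\Box$

\medskip
Let $U$ be any $\Z_2$-vector space with elements $\mu_i,\lambda_i$ $(1\le i\le n)$,
and define $A_U$ by (1.1) with $U$ in place of $H(l)$. For $p\in U^*$ put
$S(p)=\{i\mid p(\mu_i)=1\}$. Call $p$ {\em proper} if $p(\lambda_i)=0$ for all
$i\in S(p)$. In that case $\hat p(xe_i)=p(\mu_i)p(x)$ defines $\hat p\in A_U^*$.

\stmt{Lemma 2.6.}{If the $\mu_i$ are linearly independent and $(2.2)$ holds in $U$,
then the functionals $\hat p$, with $p$ proper, span $A_U^*$.}

{\bf Proof.} Let $I$ be the set of $i$ for which $\lambda_i$ is in the span of the
meridians, and write $\lambda_i=\sum_ja_{ij}\mu_j$ for $i\in I$. By (2.2), $a_{ii}=0$
and $a_{ij}=a_{ji}$ for $i,j\in I$. Form a graph on $\{1,\dots,n\}$ by joining
$i\in I$ to $j$ when $a_{ij}=1$. Call a set $S$ {\em good} if it has at most two
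elements outside $I$ and each $i\in S\cap I$ has an even number of neighbors in $S$.

Every good set is $S(p)$ for a proper $p$. Indeed, define $p$ on the meridians by
$S$. Then $p(\lambda_i)=0$ for $i\in S\cap I$. We can extend $p$ to $U$ so that
$p(\lambda_j)=0$ for $j\in S-I$, except possibly when $S-I=\{j,k\}$ and
$\lambda_j+\lambda_k=\sum_rc_r\mu_r$. In that case we need $\sum_{r\in S}c_r=0$.
Applying (2.2) to $\{j,k\}$ and to $\{i,j,k\}$ gives $c_j+c_k=0$ and
$c_i=a_{ij}+a_{ik}$ for $i\in I$. So $\sum_{r\in S}c_r$ counts the edges between
$S\cap I$ and $\{j,k\}$. This number is even because $S$ is good.

An element of $A_U^*$ is a family $f_1,\dots,f_n\in U^*$ such that $f_i(\lambda_i)=0$
and the matrix $B_{ij}=f_i(\mu_j)$ is symmetric. Adding $\hat p$ changes $B_{ij}$
exactly when $i,j\in S(p)$. Let $E$ be the set of edges $ij$ with $B_{ij}=1$. Since
$f_i(\lambda_i)=0$, each vertex in $I$ has even degree in $E$. Hence $E$ is a mod 2
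sum of cycles with at most one vertex outside $I$, and of paths whose vertices outside
$I$ are precisely their two ends. Splitting along chords, we may take these cycles and
paths to be chordless. Their vertex sets are then good, and adding the corresponding
$\hat p$ makes $E$ empty.

Pairs of non-adjacent vertices are good, and so are singletons. Using them in this
order we reach $B=0$. Now choose a proper $p$ with $S(p)=\{i\}$. Then $p'=p+f_i$ is
also proper with $S(p')=\{i\}$, and $\hat p+\hat p'$ is the family with $f_i$ in the
$i$th place and zero elsewhere. $\Box$

\head{3. Proofs of Theorems 1.1 and 1.2}

{\bf Proof of Theorem 1.1.} (i) The `only if' part follows from Lemma 2.1. Let
$\mathcal L$ be the set of equivalence classes of marked links $(l',h_*)$, where $h$
is a link-homotopy from $l$ to $l'$.

\medskip
{\bf Claim.} The group $A(l)$ acts on $\mathcal L$, and $\theta(h)$ sends the class of
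$(l,\mathrm{id})$ to that of $(l',h_*)$.

\medskip
{\bf Proof.} For $(x,t)\in H(l)\oplus\Z_2$, let $T_i(x,t)$ send $(l',h_*)$ to the marked
link $l'*F$, where $F$ is a clasp surface of type $(h_*x,t)$ on $k'_i$. By Lemma 2.3
the resulting class does not depend on $F$. We can choose $F$ to miss the ball of any
given self pass-move, so $T_i(x,t)$ is defined on $\mathcal L$. Two clasp surfaces of
given types can be chosen disjoint, so all these operations commute. By Lemma 2.3,
each $T_i$ is an action of $H(l)\oplus\Z_2$. We verify three relations.

First, $T_i(\mu_i,1)$ can be performed in a ball that meets the link in a trivial arc
of the $i$th component. It ties a local knot into this arc. By Lemma 2.4 that knot is
obtained from the unknot by a crossing change with lobe class $\mu_i+\mu_i=0$, computed
in the ball. So its Arf invariant is zero, and it can be untied by pass-moves in the
ball. Thus $T_i(\mu_i,1)$ is the identity. Writing $T_i(x)=T_i(x,0)$, we get
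$T_i(x,t)=T_i(x+t\mu_i)$. By Lemma 2.4, every self crossing change on the $i$th
component with a lobe of class $x$ acts as $T_i(x)$.

Second, the crossing change at a small kink does not change the marked link up to
isotopy, and its large lobe has class $\lambda_i$. So $T_i(\lambda_i)$ is the identity.

Third, let $i\ne j$. Take a ball that meets the link in the $0$-tangle, with one arc in
the $i$th component and one in the $j$th. Replace it by the rational tangle with Conway
notation $2\,1\,2$, whose numerator closure is the Whitehead link. The middle crossing
is the only self crossing of the standard diagram. Its closed lobe links the other arc
once, so its class is the meridian of the other arc. Changing this crossing gives the
rational tangle with fraction $2+1/(-1+1/2)=0$, which is the $0$-tangle. A rational
tangle is isotopic to its image under the half turn about the horizontal axis (see
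\cite{Ka-La} for both facts on rational tangles), and here the half turn exchanges the
two arcs. So the same replacement is achieved by $T_i(\mu_j)$ and by $T_j(\mu_i)$.

Hence letting $xe_i$ act as $T_i(x)$ defines an action of $A(l)$. The last assertion
follows by treating the crossing changes of $h$ one at a time. $\Box$

\medskip
By the Claim, $\theta(h)=0$ implies that $l'$ is self pass-equivalent to $l$.

(ii) The `only if' part follows from Lemma 2.1. Suppose that
$\theta(h)=\sum_{i\in S}\mu_ie_i$. Follow $h$ by one self $\#$-move on $k'_i$ for each
$i\in S$. The resulting link-homotopy has $\theta=0$. By (i) its end is self
pass-equivalent, and hence self $\#$-equivalent, to $l$.

(iii) Clasp surfaces of all types exist, so Lemma 2.4 realizes every element of $A(l)$.
Let $h_1,h_2$ be link-homotopies from $l$ to $l_1,l_2$. Up to inserting steps followed
by their reverses, which changes neither $\theta$ nor the induced isomorphism, every
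link-homotopy from $l_1$ to $l_2$ has the form $h_1^{-1}hh_2$ with $h$ from $l$ to
itself. By (1.2), its $\theta$ vanishes if and only if
$\theta(h_1)=\theta(h)+h_*^{-1}\theta(h_2)$. The same holds modulo $A_0$, which is
preserved by the induced isomorphisms. Now apply (i) and (ii). $\Box$

\medskip
Let $h$ be a link-homotopy from $l$ to itself. Its trace is an immersion of tori
$T_1,\dots,T_n$ into $M\times S^1$. The images are disjoint, and there is one transverse
double point for each crossing change. Suppose that each projection $T_i\to M$ extends
over a compact connected oriented 3-manifold $W_i$ with $\partial W_i=T_i$. Then the
trace extends to a map
\[
w:W=W_1\sqcup\cdots\sqcup W_n\longrightarrow X=M\times D^2
\]
that misses $\partial M\times D^2$ and has $w^{-1}(M\times S^1)=\partial W$. We take $w$
generic. By Whitney \cite{Whi}, it is then an immersion with transverse double curves and
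no triple points, apart from finitely many cross-caps at ends of double arcs. So the
closure $\Sigma\subset W$ of the double point set and its image $w(\Sigma)$ are compact
1-manifolds. Put $Y=w(W)$, and let $u_j\in H^2(M)=H^2(X)$ be the class dual to $k_j$.

\stmt{Lemma 3.1.}{If $u_1,\dots,u_n$ restrict to zero on $Y$, then $h_*$ is the identity
and $\theta(h)=0$.}

{\bf Proof.} The swept tori are null-homologous, so $h_*$ is the identity by (2.1).

By duality, $H^1(X,X-Y)=0$ and $H^2(X,X-Y)\cong H_3(Y,Y\cap\partial X)\cong\Z_2^n$, with
one generator for each $W_j$. This generator restricts to the Thom class of $k_j$ in the
initial level $(M,M-l)$, and its image in $H^2(X)$ is $u_j$. By the five lemma, inclusion
gives $H(l)\cong H_1(X-Y)$. The same is true at every level without a double point, and
these isomorphisms are compatible with those induced by the steps of $h$.

Choose an open neighborhood $N$ of $Y$ on which all $u_j$ vanish, and put $U=H_1(N-Y)$.
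Let $\mu_j,\lambda_j\in U$ be the meridians and even longitudes in the initial level. The
map $H^2(N,N-Y)\to H^2(N)$ is zero, so the $\mu_j$ are linearly independent in $U$.
Property (2.2) holds in $U$, because a relation in $U$ gives the same relation in $H(l)$.

Let the $s$th crossing change occur on the component $i(s)$. Choose a small 4-ball
$Q_s\subset N\cap(M\times S^1)$ around its double point. Represent its lobe class by a
curve $x_s$ in the same level, close to the trace, and missing $Y$ and the balls. Then
$\sum_sx_se_{i(s)}\in A_U$ maps to $\theta(h)\in A(l)$. By Lemma 2.6 it suffices to prove
\[
\sum_{i(s)\in S}p(x_s)=0\qquad\mbox{for every proper $p\in U^*$, where $S=S(p)$.}
\tag{3.1}
\]

In each $Q_s$ replace the two intersecting disks by a pushed-in Hopf band. In terms of
levels, each crossing change is replaced by two saddles, with the smoothed link between
them. We obtain disjoint embedded oriented surfaces $T'_i$. Put
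$T'=\bigcup_{i\in S}T'_i$ and $Y_S=\bigcup_{i\in S}w(W_i)$.

Let $N'\subset N$ be a compact neighborhood of $Y_S\cup\bigcup_sQ_s$ that misses the curves
$x_s$ and the curves representing the $\lambda_i$. The relative cycle $Y_S$ has codimension
two, and its boundary is homologous to $T'$ within the balls. By the Pontryagin--Thom
construction with $\mathbb{CP}^\infty=K(\Z,2)$, it is homologous in $N'$, relative to
$\partial X$, to an embedded compact oriented 3-manifold $V$ with $\partial V=T'$.

The class $p$ is intersection with a locally finite 4-chain in $N$ whose boundary, relative
to $\partial X$, is $Y_S$. Add to this chain a homology in $N'$ from $Y_S$ to $V$. We get
$p'\in H^1(N-V)$ which agrees with $p$ outside $N'$ and is $1$ on every meridian of $V$. The
restriction of $p'$ to the normal circle bundle of $V$ is a spin structure on the normal
bundle. Together with the spin structure of $X$ it gives a spin structure on $V$. So the
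induced quadratic form $q$ on $T'$ has Arf invariant zero.

We compute this invariant. For a simple closed curve in $T'$, trivialize the normal bundle
of $T'$ along it. The value of $q$ is the parity of the resulting framing plus the value of
$p'$ on the push-off. For a component of a level link, this is the value of $p'$ on its even
longitude. Hence $q(k_i)=p(\lambda_i)=0$ for $i\in S$, and the lobe $\ell_s$ in the level
between the two saddles has $q(\ell_s)=p(x_s)$. The core $\nu_s$ of the Hopf band in $Q_s$
has $q(\nu_s)=1$, since its push-off in the direction normal to $\partial Q_s$ does not link
the band and has odd framing.

The curve $\nu_s$ meets $\ell_s$ once, and there are no other intersections among the curves
$k_i,\ell_s,\nu_s$. The genus of $T'_i$ is one more than the number of crossing changes on
$k_i$. So the orthogonal complement in $H_1(T'_i)$ of the pairs $\ell_s,\nu_s$ has dimension
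two. It contains the class of $k_i$, which is nonzero because a curve running once around
$S^1$ meets it once. As $q(k_i)=0$, this complement has Arf invariant zero. Therefore
\[
0=\arf\,q=\sum_{i(s)\in S}q(\ell_s)q(\nu_s)=\sum_{i(s)\in S}p(x_s).
\]
This is (3.1). $\Box$

\medskip
{\bf Proof of Theorem 1.2.} We first show that $G(l)$ is trivial. Let $h$ be a link-homotopy
from $l$ to itself. Under (a), the tori $T_i\to M$ are null-homologous over $\Z$, so they
bound oriented 3-manifolds in $M$. Moreover $u_j=0$ in $H^2(M)$. So Lemma 3.1 applies.

Assume (b). Then $M$ is aspherical and $\pi=\pi_1(M)$ is a torsion-free Kleinian group. Each
nontrivial element of $\pi$ lies in a unique maximal abelian subgroup. This subgroup is its
own normalizer, and it is either infinite cyclic or a parabolic subgroup carried by a torus
in $\partial M$. Since $k_i$ is null-homotopic or loxodromic, the image of $\pi_1(T_i)$ in
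$\pi$ is infinite cyclic or trivial. Thus an essential simple closed curve on $T_i$ is
null-homotopic in $M$. As $\pi_2(M)=0$, we may take $W_i$ to be a solid torus.

Now $Y$ is homotopy equivalent to a graph of spaces. Its vertex spaces are the $W_i$ and the
components of $w(\Sigma)$, and its edge spaces are the components of $\Sigma$. Each of these
has the homotopy type of a point or a circle. Call one {\em essential} if its fundamental
group has nontrivial image in $\pi$; that group then injects.

Take a component of $Y$, and kill the fundamental groups of its inessential vertex and edge
spaces. An inessential edge group has trivial image in an essential vertex group. So the
quotient is the free product of a free group and the fundamental groups $\Pi$ of the connected
graphs of spaces formed by the essential vertices and edges. In the Bass--Serre tree of such a
$\Pi$, the stabilizers of adjacent vertices have images in $\pi$ that intersect nontrivially.
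Hence all vertex stabilizers map into one maximal abelian subgroup. The image of $\Pi$
normalizes this subgroup, and so lies in it.

It follows that on each component the map $Y\to M$ factors, up to homotopy, through a wedge of
circles and tori, each torus being homotopic into $\partial M$. The $u_j$ vanish on
$\partial M$, and therefore on $Y$. So Lemma 3.1 applies again.

In both cases $G(l)$ is trivial. By (1.2) and Theorem 1.1, it remains only to compute the
dimensions of $A(l)$ and $A_0(l)$.

Let $P\subset H(l)$ be the span of the meridians, so that $H(l)/P=H_1(M)$. The map
$xe_i\mapsto x\mu_i$ identifies $\bigoplus_iPe_i$, modulo the relations $\mu_je_i=\mu_ie_j$,
with the symmetric square $S^2P$. The inverse is well defined because $\sum_{i\in T}\mu_i=0$
implies $\sum_{i\in T}\mu_je_i=\sum_{i\in T}\mu_ie_j=0$. So before the relations
$\lambda_ie_i$ are imposed, the dimension is $nb+\binom{d+1}{2}$.

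Let $I$ index the vertices of $\Gamma$. If $\sum_i\varepsilon_i\lambda_ie_i$ lies in $S^2P$,
then projection to $H_1(M)^n$ shows that $\varepsilon_i=0$ for $i\notin I$. For $i\in I$,
intersection with a chain bounded by $k_i$ is $1$ on $\mu_i$ and $0$ on the other meridians.
Hence $P=\bigoplus_{i\in I}\Z_2\mu_i\oplus P'$, where $P'$ is spanned by the meridians of
$l^*$. For $i\in I$ write
\[
\lambda_i=\sum_{j\in I}a_{ij}\mu_j+\lambda'_i,\qquad\lambda'_i\in P'.
\]
By Lemma 2.5, $a_{ii}=0$ and $a_{ij}=a_{ji}$; this is the adjacency matrix of $\Gamma$. Also
$\lambda'_i=0$ if and only if $k_i$ vanishes in $H_1(M-l^*)$.

The sum $\sum_{i\in I}\varepsilon_i\lambda_i\mu_i$ is zero in $S^2P$ exactly when
$\varepsilon$ is constant on the connected components of $\Gamma$ and
$\varepsilon_i\lambda'_i=0$ for all $i$. These $\varepsilon$ form a space of dimension $c$. So
the relations $\lambda_ie_i$ have rank $n-c$, and
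\[
\dim A(l)=n(b-1)+\binom{d+1}{2}+c.
\]
Finally, complete $\{\mu_i\}_{i\in I}$ to a basis of $P$ by a basis of $P'$. The elements
$\mu_j^2$ $(1\le j\le n)$ span the same space as the squares of the basis vectors, and no such
square occurs in $\lambda_i\mu_i$ for $i\in I$. Hence $\dim A_0(l)=d$. $\Box$

\head{4. Proofs of Corollaries 1.3 and 1.4}

{\bf Proof of Corollary 1.3.} Here $H(l)$ has basis $\mu_1,\dots,\mu_n$, and
$\lambda_i=\sum_{j\ne i}\lk(k_i,k_j)\mu_j$. The functional $p_S=\lk(\,\cdot\,,l_S)$ is proper
exactly when $l_S$ is a proper link. In that case $\arf(l_S)$ is the Arf invariant of the form
$q$ on a Seifert surface (see for example \cite{Klu}).

Consider a self crossing change on $l_S$, with a lobe $\ell$ of class $x$. Seifert surfaces for
the two links are obtained by adding a half-twisted band, of one sign or the other, to a
connected Seifert surface for the smoothed link. Their quadratic forms differ by intersection
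with $\ell$, so their Arf invariants differ by $q(\ell)$. This is the mod 2 linking number of
$\ell$ with the rest of the smoothed link, which is $p_S(x)$. Hence, for a link-homotopy $h$ from
$l$ to $l'$,
\[
\arf(l'_S)-\arf(l_S)=\hat p_S(\theta(h)).
\]

In the proof of Lemma 2.6 we now have $I=\{1,\dots,n\}$, and the graph is $\Gamma$. An element of
$A(l)^*$ is determined by its matrix $B$, and the set $E$ is a cycle of $\Gamma$. That proof shows
that the $\hat p_S$, with $S$ in $\mathcal S$ or a singleton, span $A(l)^*$. Their number is
$\binom n2+c=\dim A(l)$, so they are a basis. The functionals
$\hat p_S+\sum_{i\in S}\hat p_{\{i\}}$ $(S\in\mathcal S)$ then form a basis of the annihilator of
$A_0(l)$, and they measure the changes of $\rarf(l_S)$. Theorem 1.2 gives all the assertions.
$\Box$

\medskip
{\bf Proof of Corollary 1.4.} Let $l$ be a trivial link in a ball. Then $H(l)=H_1(M)\oplus P$,
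where $P$ has basis $\mu_1,\dots,\mu_n$, and all $\lambda_i$ and $u_i$ are zero. So
$A(l)=H_1(M)^n\oplus S^2P$.

In a link-homotopy from $l$ to itself, each component sweeps out a spherical class of
$H_2(M;\Z)$, because it is null-homotopic. By the sphere theorem such a class is a sum of classes
of embedded spheres, which we may take to miss the ball. For an embedded sphere $\Omega$ and an
index $j$, there is an isotopy from $l$ to itself in which $k_j$ sweeps out $\Omega$ and the other
components stay fixed. Composing with such isotopies, we can make all swept classes zero, and then
Lemma 3.1 applies. Thus these isotopies generate $G(l)$. By (2.1) they act by
\[
(x_1,\dots,x_n;\,v)\longmapsto
\Bigl(x_1,\dots,x_n;\ v+\mu_j\sum_i(x_i\cdot\Omega)\mu_i\Bigr).
\]
Fix $x$, and let $R\subset P$ be spanned by the elements $\sum_i(x_i\cdot\Omega)\mu_i$. It has
dimension $r(x)$. The orbits over $x$ correspond to the elements of $S^2(P/R)$, a space of
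dimension $\binom{n-r(x)+1}{2}$. Dividing by the squares lowers the dimension by $n-r(x)$. Now
apply Theorem 1.1(iii). $\Box$

\medskip
{\bf Example 4.1.} (1) By Corollary 1.4, the null-homotopic knots in $S^1\times S^2$ form exactly
three pass-equivalence classes, although $A(l)$ has four elements. Only the first half of
condition (a) fails here.

(2) Let $M=\mathbb{RP}^3\#\mathbb{RP}^3$. Let $k$ be a knot that meets the separating sphere
$\Omega$ in two points and runs through a generator of each summand. Since $k$ meets a projective
plane an odd number of times, its meridian is null-homologous, and $A(k)=H_1(M)/[k]\cong\Z_2$.
Sweep a short arc of $k$ once across $\Omega$. This is a link-homotopy from $k$ to itself with two
crossing changes. Modulo $[k]$, their lobe classes add up to the generator of one summand, so
$\theta\ne0$. By Theorem 1.1, all knots homotopic to $k$ are pass-equivalent, although $A(k)$ has
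two elements. As $H_2(M;\Z)=0$, only the second half of condition (a) fails here.

\end{document}
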